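\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\FVL}{\operatorname{FVL}}
\newcommand{\FBLp}{\operatorname{FBL}^{(p)}}

\begin{document}

\title{Order denseness in free Banach lattices:\\ a proof by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Azouzi and Dhifaoui proved that, for $1\leq p\leq\infty$, the free vector
lattice $\FVL[E]$ is order dense in $\FBLp[E]$ exactly when the Banach space
$E$ has finite dimension. We prove each implication in a few lines. In
infinite dimension the argument consists of one series and one substitution.
It uses no special property of the free norm, and so it also shows that
$\FVL[E]$ is then order dense in no Banach lattice at all.
\end{abstract}

\section{Introduction}

Free Banach lattices were constructed over sets by de Pagter and Wickstead
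\cite{dPW}, and over Banach spaces by Avil\'es, Rodr\'iguez and Tradacete
\cite{ART}. The $p$-convex versions $\FBLp[E]$ come from \cite{JLTTT} and were
studied at length by Oikhberg, Taylor, Tradacete and Troitsky \cite{OTTT}.
Each of these is a norm completion of the free vector lattice $\FVL[E]$. One
may ask whether $\FVL[E]$ is also \emph{order dense}, that is, whether every
$f>0$ in the completion dominates some $g>0$ in $\FVL[E]$.

A positive answer for all $E$ was stated in \cite[Theorem 2.8]{OTTT}. Azouzi
and Dhifaoui \cite[Theorem 5]{AD} showed that the answer is positive precisely
in finite dimension. For finite-dimensional $E$ they reduce to $\ell_1^n$,
pass to continuous functions on a sphere, and build bump functions supported
in open cones. For infinite-dimensional $E$ they choose a convergent
independent sequence $(u_n)$ and a functional bounded away from zero along it.
They prove that the minima $|u_1|\wedge\dots\wedge|u_n|$ form a Cauchy
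sequence, and then examine the limit pointwise. The same construction is used
in the recent work of Pariente-Mart\'in and Tradacete
\cite[proof of Proposition 1.2]{PT}.

This note dispenses with both constructions. In each direction we subtract a
small positive element from a member of $\FVL[E]$ and take the positive part.
In finite dimension we subtract a multiple of a strong unit, which produces
the required minorant. In infinite dimension we form
\[
f=\Bigl(h-\sum_{n=1}^\infty|x_n|\Bigr)^+ ,
\]
where $0<h\in\FVL[E]$ is arbitrary and the $x_n\in E$ are small and linearly
independent. If $g\in\FVL[E]$ lies below $f$, then $g\leq(h-x_n)^+$ for some
$x_n$ on which neither $g$ nor $h$ depends. Substituting $h$ for $x_n$ gives
$g\leq0$.

The ingredients have precedents. Our finite-dimensional argument is the
folklore proof that a norm dense sublattice of $C(K)$ containing the constants
is order dense; see \cite[Section 5]{AvB} and \cite{BT} for that fact in the
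setting of free lattices. Subtracting a small series to obtain a nonzero
common lower bound is a standard Banach lattice device, used for instance in
\cite[proof of Proposition 2.4]{PT}. The idea of exploiting a vector outside
the finite-dimensional space on which $g$ depends is taken from \cite{AD}, and
our substitution is an algebraic form of it. The theorem also appears in the
corrigendum \cite[Theorem 1]{Cor}. We have had access to its statement there
but not to its proof, so we cannot make a comparison with that proof or
exclude an overlap with it.

Section 2 recalls the definitions and the two standard facts that we need.
Section 3 contains the proof and two by-products. All spaces are real, and
unexplained lattice terminology follows \cite{AB}.

\section{Preliminaries}

\textbf{Free vector lattices.} Let $E$ be a Banach space. We identify $x\in E$
with the function $x^*\mapsto x^*(x)$ on $E^*$. Then $\FVL[E]$ is the vector
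sublattice of $\mathbb{R}^{E^*}$ generated by $E$. Its elements have the form
$\Phi(z_1,\dots,z_m)$, where $z_1,\dots,z_m\in E$ and $\Phi$ is a
lattice-linear expression. The universal property that gives $\FVL[E]$ its
name includes the following substitution rule.
\begin{itemize}
\item[(S)] Every linear map $T\colon E\to\FVL[E]$, continuous or not, extends
to a lattice homomorphism $\widehat T\colon\FVL[E]\to\FVL[E]$.
\end{itemize}
For completeness we recall why the formula
$\widehat T\Phi(z_1,\dots,z_m)=\Phi(Tz_1,\dots,Tz_m)$ is well defined. Given
$x^*\in E^*$, the Hahn--Banach theorem provides $y^*\in E^*$ agreeing with the
linear functional $z\mapsto(Tz)(x^*)$ on the span of $z_1,\dots,z_m$. Then
$\Phi(Tz_1,\dots,Tz_m)(x^*)=\Phi(z_1,\dots,z_m)(y^*)$, so an expression
representing $0$ is sent to $0$.

\medskip
\noindent\textbf{Free Banach lattices.} For a positively homogeneous function
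$f$ on $E^*$ and $1\leq p<\infty$, put
\[
\|f\|=\sup\Bigl\{\Bigl(\sum_{k=1}^m|f(x_k^*)|^p\Bigr)^{1/p}:\
m\in\mathbb N,\ \sup_{x\in B_E}\sum_{k=1}^m|x_k^*(x)|^p\leq1\Bigr\}.
\]
For $p=\infty$, put $\|f\|=\sup_{x^*\in B_{E^*}}|f(x^*)|$. The functions of
finite norm form a Banach lattice under the pointwise order, and $\FBLp[E]$ is
the closure of $\FVL[E]$ in it \cite[Section 2]{OTTT}. By homogeneity, taking
$m=1$ when $p<\infty$, we have
\begin{equation}\label{eval}
|f(x^*)|\leq\|f\|\,\|x^*\|\qquad(f\in\FBLp[E],\ x^*\in E^*).
\end{equation}
As in every normed lattice, $\|a^+-b^+\|\leq\|a-b\|$.

\section{Order denseness}

\begin{theorem}[Azouzi--Dhifaoui]\label{main}
For every Banach space $E$ and every $1\leq p\leq\infty$, the sublattice
$\FVL[E]$ of $\FBLp[E]$ is order dense if and only if $\dim E<\infty$.
\end{theorem}

\begin{proof}
\textbf{Finite-dimensional case.} Take a basis $e_1,\dots,e_d$ of $E$ and let
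$e=|e_1|+\dots+|e_d|\in\FVL[E]$. The function $e$ is a norm on the
finite-dimensional space $E^*$, so after scaling the basis we have
$e(x^*)\geq\|x^*\|$ for all $x^*$. Let $0<f\in\FBLp[E]$, and choose
$h_n\in\FVL[E]$ converging to $f$ in norm. By \eqref{eval},
$h_n-f\leq\|h_n-f\|\,e$. Hence
\[
g_n=\bigl(h_n-\|h_n-f\|\,e\bigr)^+\in\FVL[E]
\]
satisfies $0\leq g_n\leq f$. Since $g_n\to f^+=f\neq0$, some $g_n$ is nonzero.

\medskip
\textbf{Infinite-dimensional case.} Fix $0<h\in\FVL[E]$. Take linearly
independent $x_1,x_2,\ldots\in E$, scaled so that $\sum_n\|x_n\|<\|h\|$, and
put
\[
f=\Bigl(h-\sum_{n=1}^\infty|x_n|\Bigr)^+\in\FBLp[E].
\]
Then $\|h-f\|\leq\sum_n\|x_n\|<\|h\|$, so $f>0$. If $g\in\FVL[E]$ and
$g\leq f$, then
\begin{equation}\label{below}
g\leq(h-x_n)^+\qquad\text{for every }n.
\end{equation}
Write $g$ and $h$ as lattice-linear expressions in $z_1,\dots,z_m\in E$. Some
$x_n$ lies outside the span of these vectors, so there is a linear map
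$T\colon E\to\FVL[E]$ that fixes each $z_i$ and sends $x_n$ to $h$. The
homomorphism $\widehat T$ given by (S) fixes $g$ and $h$. Applying it to
\eqref{below} yields
\[
g\leq(h-h)^+=0 .
\]
Thus no $g\in\FVL[E]$ satisfies $0<g\leq f$.
\end{proof}

In the second half of the proof, both the element $h$ and the complete lattice
norm could be chosen freely. This gives two stronger conclusions. Recall that
a sublattice $Y$ of $X$ is \emph{regular} if every set with infimum $0$ in $Y$
has infimum $0$ in $X$.

\begin{corollary}
Let $E$ be an infinite-dimensional Banach space.
\begin{enumerate}
\item[(i)] If $X$ is any Banach lattice containing $\FVL[E]$ as a vector
sublattice, then $\FVL[E]$ is neither order dense nor regular in $X$.
\item[(ii)] For $1\leq p\leq\infty$, the elements $f>0$ with
$[0,f]\cap\FVL[E]=\{0\}$ are norm dense in the positive cone of $\FBLp[E]$.
\end{enumerate}
\end{corollary}

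\begin{proof}
(i) Repeat the infinite-dimensional case, computing all norms and the series
in $X$. This disproves order denseness. It also shows that \eqref{below}
forces $g\leq0$, so the elements $(h-x_n)^+$ have infimum $0$ in $\FVL[E]$. In
$X$ they have the lower bound $f>0$.

(ii) The elements $0<h\in\FVL[E]$ are dense in the positive cone, and the
bound $\sum_n\|x_n\|$ for $\|h-f\|$ can be made arbitrarily small.
\end{proof}

\end{document}
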